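\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\des}{\operatorname{des}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathbb Z}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thmA}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}

\begin{document}

\title[Higher cluster-tilted algebras]
{Coloured quivers and higher cluster-tilted algebras of Dynkin type}
\author{Claude}
\date{Autonomous unpublished manuscript}

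\begin{abstract}
For every $m\geq 1$ and every simply-laced Dynkin diagram we determine the
coloured quivers of the $m$-cluster tilting objects, or equivalently the
coloured mutation class of the diagram. The criterion is the same in all
types. It consists of two conditions on chordless cycles and the positivity
of a quadratic form. We also obtain a presentation by quiver and relations of
every $m$-cluster-tilted algebra of Dynkin type, read off directly from the
coloured quiver.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be an algebraically closed field and $H$ the path algebra of an
acyclic quiver. For $m\geq1$ the $m$-cluster category of $H$ is the orbit
category $D^b(\md H)/\tau^{-1}[m]$, see \cite{ke,th}. The endomorphism
algebras of its $m$-cluster tilting objects are the $m$-cluster-tilted
algebras. When $m\geq2$, the ordinary quiver of such an algebra determines
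neither the algebra nor the effect of a mutation. Buan and Thomas \cite{bt}
attached to an $m$-cluster tilting object $T$ a finer invariant, the
\emph{coloured quiver} $Q_T$, and found its mutation rule. The quivers $Q_T$
form one class under coloured mutation.

This leaves two problems already for Dynkin quivers. The first is to
recognise the members of the class without searching through sequences of
mutations. The second is to write down the relations of $\End(T)$. For $m=1$
they were solved by Barot, Geiss and Zelevinsky \cite{bgz} and by Buan, Marsh
and Reiten \cite{bmr}, respectively. For general $m$ the known results treat
one series of diagrams at a time. Murphy \cite{mu} described the algebras of
type $A$. The coloured mutation class of type $A$ was described by Gubitosi,
Parra and Qureshi \cite{gpq}, and that of type $D$, with applications to the
algebras, by Gubitosi and Qureshi \cite{gq}. Oppermann's mutation of dg
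quivers \cite{op} lets one follow relations along a given sequence of
mutations. To our knowledge there has been no description of the classes of
type $E$, and no closed description of the relations valid for all Dynkin
types. We solve both problems for all $m$ and all simply-laced Dynkin
diagrams, with no distinction between the types.

An \emph{$m$-coloured quiver} $Q$ is a finite quiver without loops whose
arrows have colours in $\{0,\dots,m\}$, subject to two rules. All arrows from
$i$ to $j$ have the same colour $c(i,j)$. There are as many arrows from $j$
to $i$ as from $i$ to $j$, and $c(i,j)+c(j,i)=m$. The \emph{graph} of $Q$ has
an edge $ij$ when there is an arrow from $i$ to $j$. A \emph{cycle} in a
graph has at least three vertices and repeats none of them. It is
\emph{chordless} if it is an induced subgraph. The \emph{colour sum}
$c(\gamma)$ of a cycle $\gamma$, traversed in a given direction, is the sum
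of the $c(i,j)$ over its steps $i\to j$. As in \cite{bgz}, a
\emph{quasi-Cartan companion} of $Q$ is a symmetric integer matrix $A$ such
that $A_{ii}=2$ and such that $|A_{ij}|$ is the number of arrows from $i$ to
$j$ for $i\ne j$.

\begin{thmA}
A connected $m$-coloured quiver $Q$ is the coloured quiver of an $m$-cluster
tilting object of Dynkin type if and only if the following hold.
\begin{itemize}
\item[(C1)] $Q$ has a positive definite quasi-Cartan companion.
\item[(C2)] Every chordless cycle has colour sum $m-1$ in one of its two
directions, called its \emph{positive} direction.
\item[(C3)] If an induced subgraph consists of two chordless cycles glued
along one edge, then their positive directions agree on that edge.
\end{itemize}
The type is the Dynkin diagram whose Cartan matrix has the same size and
determinant as the companion in \textup{(C1)}.
\end{thmA}

The two colour sums of a cycle of length $k$ add up to $km>2(m-1)$, so the
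positive direction is unique. A \emph{positive cycle} is a chordless cycle
with its positive direction. For $m=1$ the positive cycles are oriented
cycles of arrows of colour $0$. Then (C3) is automatic, and we recover the
criterion of \cite{bgz} for quivers. Already for $m=2$ condition (C3) cannot
be omitted, see Example~\ref{diamond}.

Let $Q^0$ be the subquiver of $Q$ formed by the arrows of colour $0$. If
$c(i,j)=1$, a \emph{detour} for $(i,j)$ is a path from $i$ to $j$ in $Q^0$
which forms a chordless cycle together with the edge $ij$. We compose arrows
in the same order as maps.

\begin{thmA}
Let $T$ be an $m$-cluster tilting object of Dynkin type and let $Q=Q_T$. A
pair $(i,j)$ with $c(i,j)=1$ has at most two detours, and
$\End(T)\simeq KQ^0/I$, where $I$ is generated by
\begin{itemize}
\item[(i)] the path $\rho$, for each pair with exactly one detour $\rho$;
\item[(ii)] the element $\rho-\rho'$, for each pair with two detours
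$\rho,\rho'$.
\end{itemize}
\end{thmA}

In Section 1 we express $Q_T$ in terms of an exceptional sequence. This
translation is essentially due to Buan, Reiten and Thomas \cite{brt} and to
King and Qiu \cite{kq}, and we prove the version that we need. Section 2
shows that the conditions are necessary, by adapting the shortening of paths
of \cite{bmr} to exceptional sequences. The main work is the converse, in
Sections 3 and 4. There we order the vertices with the help of a theorem of
Truemper \cite{tru}, compute the trace of the associated Coxeter matrix, and
use it to construct an exceptional sequence one object at a time. Section 5
treats the relations, and Section 6 concludes the proofs.

\section{Preliminaries}

\subsection{Derived categories and exceptional sequences}

Let $H$ be the path algebra of a connected Dynkin quiver with $n$ vertices,
and put $\D=D^b(\md H)$. Let $\tau$ be the Auslander--Reiten translation and
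$\nu=\tau[1]$ the Serre functor. We write
\[
[X,Y]^t=\Hom_\D(X,Y[t]),\qquad [X,Y]=\bigoplus_t[X,Y]^t,\qquad
\chi(X,Y)=\sum_t(-1)^t\dim[X,Y]^t .
\]
We use the following standard facts, see \cite{ha1}. The symmetrisation of
$\chi$ is positive definite on $K_0(\D)$. The vectors $x$ with $\chi(x,x)=1$,
called roots, are the classes of the indecomposable objects. An
indecomposable $X$ satisfies $[X,X]=K$, and its $\tau$-orbit contains a
projective module. The relations $X\preceq Y$ for $\Hom(X,Y)\neq0$, together
with $X\preceq X[1]$, generate a partial order on the indecomposables, in
which $\tau X\prec X$.

\begin{lem}\label{pair}
If $X,Y$ are indecomposable and $[X,Y]=0$, then $\dim[Y,X]\leq1$.
\end{lem}

\begin{proof}
Since $\md H$ is directed, $\Hom(M,N)$ and $\Ext^1(M,N)$ are never both
non-zero for indecomposable modules $M,N$. So $[Y,X]$ is concentrated in one
degree, and its dimension is $|\chi(Y,X)+\chi(X,Y)|$. The roots of $X$ and
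$Y$ are not proportional, because $\chi(X,Y)=0$. Hence this number is at
most one.
\end{proof}

A sequence $(T_1,\dots,T_r)$ of indecomposables is \emph{exceptional} if
$[T_j,T_i]=0$ for $i<j$. It is \emph{complete} if $r=n$, and it then
generates $\D$. We call $(Y_1,\dots,Y_r)$ \emph{descending} if
$(Y_r,\dots,Y_1)$ is exceptional. If $(X,Y)$ is exceptional, the cone of a
non-zero map $X\to Y[t]$ is a mutation in the sense of \cite{bo}, so it is
indecomposable.

A complete exceptional sequence has a \emph{dual} sequence
$(Y_1,\dots,Y_n)$, characterised by $[T_i,Y_j]=0$ for $i\ne j$ and
$[T_i,Y_i]=[T_i,Y_i]^0=K$. Taking duals is a bijection between complete
exceptional and complete descending sequences \cite{bo}. By Serre duality,
$Y_n=\nu T_n$. For $i<j$ the graded space $[Y_j,Y_i]$ depends only on
$T_i,\dots,T_j$. Indeed, $Y_i,\dots,Y_j$ arise from the dual of
$(T_i,\dots,T_j)$, formed in the subcategory which this sequence generates,
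by left mutation through $T_1,\dots,T_{i-1}$. That mutation is fully
faithful on the subcategory.

Put $T=\bigoplus T_i$. It is \emph{silting} if $[T,T]^t=0$ for $t>0$. By the
correspondence between silting objects and simple-minded collections
\cite{ky}, this holds if and only if $[Y_j,Y_i]^t=0$ for all $i<j$ and
$t\leq0$. In that case
\[
\D^{\leq0}=\{N\mid [T,N]^t=0\text{ for }t>0\}
=\{N\mid [N,Y_i]^t=0\text{ for }t<0\text{ and all }i\}
\]
is the aisle of a bounded $t$-structure. It is the extension closure of the
$Y_i[s]$ with $s\geq0$, and also of the $T_i[s]$ with $s\geq0$. The functor
$\Hom(T,-)$ identifies the heart with $\md\End_\D(T)$, and the $Y_i$ are its
simple objects.

An object $N=\Omega_0$ of $\D^{\leq0}$ has a \emph{minimal resolution} by
triangles $\Omega_{t+1}\to P_t\to\Omega_t\to$, where $P_t\to\Omega_t$ is a
minimal right $\add T$-approximation. Each of these approximations induces a
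projective cover on $H^0$. By dimension shifting, the multiplicity of $T_i$
in $P_t$ is $\dim[N,Y_i]^t$.

\subsection{Higher cluster categories}

Let $F=\tau^{-1}[m]=\nu^{-1}[m+1]$ and $\C=\D/F$. The category $\C$ is
triangulated and $\D\to\C$ is exact \cite{ke}. A basic object $T$ of $\C$ is
\emph{$m$-cluster tilting} if and only if it has $n$ indecomposable summands
and $\Ext^s_\C(T,T)=0$ for $1\leq s\leq m$, see \cite{wr,zz}. Each summand
$T_i$ has exchange triangles
\[
T_i^{(c)}\to B_i^{(c)}\to T_i^{(c+1)}\to\qquad(0\leq c\leq m),
\]
where $T_i^{(0)}=T_i^{(m+1)}=T_i$ and the second map is a minimal right
$\add(T/T_i)$-approximation. The number of arrows $i\to j$ of colour $c$ in
$Q_T$ is the multiplicity of $T_j$ in $B_i^{(c)}$. By \cite{bt}, $Q_T$ is an
$m$-coloured quiver, and the quivers $Q_T$ for fixed $\C$ are exactly those
obtained from any one of them by coloured mutations.

\subsection{Helices}

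An \emph{$m$-helix} is a sequence $(T_i)_{i\in\Z}$ in $\D$ with
$T_{i+n}=FT_i$, such that every \emph{window} $(T_{k+1},\dots,T_{k+n})$ is
exceptional and $[T_i,T_j]^s=0$ whenever $i\leq j$ and $s>0$. Every window is
then silting. If $i\geq j+n$ and $s\leq m$, then $[T_i,T_j]^s$ is dual to
$[T_j,T_{i-n}]^{m+1-s}=0$. Hence
\begin{equation}\label{van}
\Hom(T_i,T_j)=0\ \text{ for } i>j,\qquad
[T_i,T_j]^s=0\ \text{ for all $i,j$ and } 1\leq s\leq m .
\end{equation}
In particular $T_1\oplus\dots\oplus T_n$ is $m$-cluster tilting in $\C$.

\begin{lem}\label{lift}
Every $m$-cluster tilting object comes from an $m$-helix such that
$\Hom(T_i,T_j)=0$ for $j\geq i+n$.
\end{lem}

\begin{proof}
Let $\U$ be the class of objects $M[s]$ with $M$ an indecomposable module and
$s\geq0$. It is closed under $\preceq$-successors and contains $F\U$. The
class $\U\setminus F\U$ consists of the $M[s]$ with $0\le s<m$ and the $P[m]$
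with $P$ projective, and it meets every $F$-orbit once. Choose the
representatives $T_1,\dots,T_n$ of the summands there, numbered compatibly
with $\preceq$, and put $T_{i+n}=FT_i$. Then $T_i\preceq T_j$ implies
$i\leq j$, for all $i,j\in\Z$.

Let $1\leq i\leq n$ and $j\geq1$. We have $[T_i,T_j]^s=0$ for $1\leq s\leq m$
by hypothesis. We also have it for $s>m$, as there are no non-zero maps from
$\U\setminus F\U$ to $\U[m+1]$. So $[T_i,T_j]\neq0$ implies
$T_i\preceq T_j$, and $(T_1,\dots,T_n)$ is exceptional. By Serre duality, a
window is exceptional if and only if the next one is. Thus we have an
$m$-helix.

Finally, suppose $\Hom(T_i,FT_l)\ne0$. Then $FT_l\preceq\nu T_i$, so
$T_l\preceq\tau^2T_i[1-m]\prec T_i$ and $l<i$.
\end{proof}

\begin{prop}\label{dict}
Let $(T_1,\dots,T_n)$ be a complete exceptional sequence with dual
$(Y_1,\dots,Y_n)$.
\begin{itemize}
\item[(a)] It is a window of an $m$-helix if and only if $[Y_j,Y_i]$ is
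concentrated in degrees $1,\dots,m+1$ for all $i<j$.
\item[(b)] In that case, for $i<j$, the number of arrows $i\to j$ of colour
$c$ in $Q_T$ is $\dim[Y_j,Y_i]^{c+1}$.
\item[(c)] In that case, on $\T=\add\{T_l\mid l\in\Z\}$ there is an exact
sequence
\[
\Hom(-,P_2)\to\Hom(-,P_1)\to\rad(-,T_n)\to0,
\]
where the second map is a projective cover, and $P_t$ is the sum of
$\dim[Y_n,Y_i]^t$ copies of $T_i$ for each $1\leq i<n$.
\end{itemize}
\end{prop}

\begin{proof}
(a) In an $m$-helix the degrees are positive, because windows are silting.
Moreover $Y_n=T_0[m+1]$, and $[T_0,N]^s=0$ for $s>0$ and $N\in\D^{\leq0}$.
This gives the upper bound for $j=n$. For other $j$, use the window ending
in $T_j$.

Conversely, the degree condition makes $T$ silting. For $s<0$, the space
$[FY_j,Y_i]^s$ is dual to $[Y_i,Y_j]^{m+1-s}=0$ for all $i,j$. So
$F\D^{\leq0}\subseteq\D^{\leq0}$, which gives $[T,F^tT]^s=0$ for $t\geq0$ and
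$s>0$. As in Lemma~\ref{lift}, all windows are exceptional.

(b), (c) Take the minimal resolution $\Omega_{t+1}\to P_t\to\Omega_t\to$ of
$Y_n$. We have $P_0=T_n$ and $\Omega_{m+2}=0$, and $P_t$ lies in
$\add(T/T_n)$ for $t\geq1$. Put $M^0=T_n$. The octahedral axiom, applied to
$P_{t+1}\to\Omega_{t+1}\to M^t$, gives inductively triangles
\[
\Omega_{t+1}\to M^t\to Y_n[-t]\to\qquad\text{and}\qquad
M^{t+1}\to P_{t+1}\xrightarrow{p_t} M^t\to .
\]
Here $M^{m+1}=Y_n[-m-1]=T_0$. For $1\leq l<n$ we have
$\Hom(T_l,\Omega_{t+1})\simeq\Hom(T_l,M^t)$, so $p_t$ is right minimal.

Let $0\le t\le m$. The obstruction to factoring a map $T_l\to M^t$ through
$p_t$ lies in $[T_l,M^{t+1}]^1$. The object $M^{t+1}$ is an iterated
extension of $T_0[m-t]$ and the $P_{t+2+s}[s]$ with $0\leq s<m-t$. If
$t\geq1$, the obstruction therefore vanishes for all $l\in\Z$, by
\eqref{van}. If $t=0$, the only possible contribution is $[T_l,T_0]^{m+1}$.
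This is dual to $\Hom(T_n,T_l)$, so it vanishes for $l<n$. For $l>n$ there
are no non-zero maps $T_l\to T_n$ to factor. This proves (c).

It also shows that the triangles containing the $p_t$ become the exchange
triangles of $T_n$ in $\C$, with $B_n^{(c)}=P_{m+1-c}$. The number of arrows
$i\to n$ of colour $c$ equals the number of arrows $n\to i$ of colour $m-c$,
which is $\dim[Y_n,Y_i]^{c+1}$. For other $j$, again use the window ending in
$T_j$.
\end{proof}

\section{Cycles in exceptional sequences}

In this section we show that (C1)--(C3) are necessary.

Let $(Y_1,\dots,Y_r)$ be descending. Its \emph{graph} has an edge $ij$, for
$i<j$, if $[Y_j,Y_i]\neq0$. This space is then one-dimensional, say in degree
$d$, and we define \emph{weights} $w(i,j)=d-1=-w(j,i)$. For a cycle $\gamma$
with a direction, let $w(\gamma)$ be the sum of the weights of its steps.
Replacing each $Y_i$ by $Y_i[t_i]$ adds $t_j-t_i$ to $w(i,j)$, so it does not
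change $w(\gamma)$. A step $i\to j$ is an \emph{ascent} if $i<j$ and a
\emph{descent} otherwise. Let $\des(\gamma)$ be the number of descents of
$\gamma$.

We use two operations. We may delete any term of the sequence. We may also
contract certain edges, as follows.

\begin{lem}\label{contract}
Let $u<v$ be adjacent vertices with no common neighbour, and assume that the
edge $uv$ is the only increasing path from $u$ to $v$. Then the graph
obtained by contracting $uv$ is the graph of a descending sequence. The
remaining ascents and descents are preserved, and so are the weights of the
chordless cycles.
\end{lem}

\begin{proof}
A renumbering which keeps the order of each pair of adjacent vertices keeps
the sequence descending. By the hypothesis we can thus make $u$ and $v$
consecutive. After a shift we have $w(u,v)=0$. Take the non-split triangle
$Y_u\to Z\to Y_v\to$ and replace the two terms $Y_u,Y_v$ by $Z$. The new
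sequence is descending. Any other vertex $x$ is adjacent to at most one of
$u$ and $v$. The graded maps between $Y_x$ and $Z$ are then those between
$Y_x$ and the corresponding term, and they vanish if $x$ is adjacent to
neither.
\end{proof}

\begin{lem}\label{triangle}
If $x<y<z$ are pairwise adjacent, then the composition of non-zero elements
of $[Y_z,Y_y]$ and $[Y_y,Y_x]$ is non-zero. In particular
$w(x,z)=w(x,y)+w(y,z)+1$.
\end{lem}

\begin{proof}
Let $Z$ be the cone of a non-zero map $Y_y\to Y_x[d]$. It is indecomposable
and $[Z,Y_z]=0$. If the composition were zero, $[Y_z,Z]$ would have dimension
two, contrary to Lemma~\ref{pair}.
\end{proof}

\begin{prop}\label{cycles}
The following hold in the graph of a descending sequence.
\begin{itemize}
\item[(a)] Every chordless cycle $\gamma$ has a unique direction with
$\des(\gamma)=1$. In this direction $w(\gamma)=-1$.
\item[(b)] If an induced subgraph consists of two chordless cycles glued
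along one edge, then the directions in \textup{(a)} agree on that edge.
\end{itemize}
\end{prop}

\begin{proof}
(a) Delete the vertices outside $\gamma$. We claim that $w(\gamma)=-1$ for
any direction with at least two ascents. For triangles this is
Lemma~\ref{triangle}. Let $\gamma$ be longer. If it has at least two
descents, contract one of them. Otherwise it has at least three ascents, and
we contract one of those. In both cases Lemma~\ref{contract} applies and at
least two ascents remain, so the claim follows by induction. Reversing
$\gamma$ changes the sign of $w(\gamma)$. Hence only one of the two
directions has at least two ascents, and this direction has exactly one
descent.

(b) Delete the other vertices. Suppose one of the cycles has length at least
four, and choose an ascent $u\to v$ on it other than the common edge. The
vertices $u$ and $v$ have no common neighbour. Any other path from $u$ to $v$
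uses at least two edges of this cycle against its direction, so it is not
increasing. Hence we may contract $uv$.

This reduces us to two triangles, with common edge $x<y$ and non-adjacent
third vertices $s$ and $t$. The direction of a triangle uses the step
$y\to x$ exactly when its third vertex lies between $x$ and $y$. If the
directions disagree, we may therefore assume $x<s<y$, and either $t>y$ or
$t<x$. Applying Lemma~\ref{triangle} twice, we obtain a non-zero composition
of graded maps
\[
Y_t\to Y_y\to Y_s\to Y_x\qquad\text{or}\qquad Y_y\to Y_s\to Y_x\to Y_t .
\]
Both are impossible, since $[Y_t,Y_s]=0=[Y_s,Y_t]$.
\end{proof}

\begin{cor}\label{necessary}
If $T$ is $m$-cluster tilting in $\C$, then $Q_T$ satisfies
\textup{(C1)--(C3)}. In any window of an $m$-helix for $T$, each positive
cycle has exactly one descent.
\end{cor}

\begin{proof}
Take an $m$-helix for $T$, and let $(Y_i)$ be the dual of a window. By
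Proposition~\ref{dict}, its graph is the graph of $Q_T$. Moreover $c(i,j)$
equals $w(i,j)$ for an ascent and $m+w(i,j)$ for a descent. So
$c(\gamma)=w(\gamma)+m\des(\gamma)$. Now (C2), (C3) and the last assertion
follow from Proposition~\ref{cycles}. The classes of the $Y_i$ form a basis
of $K_0(\D)$, so $\bigl(\chi(Y_i,Y_j)+\chi(Y_j,Y_i)\bigr)$ is a positive
definite companion.
\end{proof}

\section{Admissible orders}

In this section and the next, $Q$ is an $m$-coloured quiver satisfying
(C1)--(C3), with graph $G$ and positive definite companion $A$. Positivity
gives $A_{ij}=\pm1$ for every edge $ij$. The three conditions pass to full
subquivers.

A total order on the vertices is \emph{admissible} if each positive cycle has
exactly one descent. For $m=1$ this is closely related to the admissible cuts
of \cite{bat}. We prove that admissible orders exist. The first half of the
next lemma is from \cite{bgz}.

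\begin{lem}\label{local}
\begin{itemize}
\item[(a)] The product of the entries $-A_{ij}$ over the edges of a chordless
cycle is $-1$.
\item[(b)] If a positive cycle contains the steps $x\to v\to y$, then
$c(v,y)<c(v,x)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Otherwise we can change signs of basis vectors so that $A_{ij}=-1$ on the
whole cycle. The sum of these basis vectors is then isotropic.

(b) We have $m-c(v,x)+c(v,y)=c(x,v)+c(v,y)\leq m-1$.
\end{proof}

A \emph{Truemper configuration} is one of the following graphs, with no edges
besides those described.
\begin{itemize}
\item[-] A \emph{theta}: two vertices joined by three internally disjoint
paths of length at least two.
\item[-] A \emph{prism}: two disjoint triangles joined by three disjoint
paths.
\item[-] A \emph{pyramid}: a triangle whose vertices are joined to a further
vertex by three otherwise disjoint paths, at most one of them of length one.
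\item[-] A \emph{wheel}: a cycle of length at least four, and a further
vertex joined to it by at least three edges, called spokes.
\item[-] The complete graph $K_4$.
\end{itemize}
Each of them can be drawn on the sphere so that its chordless cycles are
exactly the boundaries of its faces.

\begin{thm}[Truemper \cite{tru}, see also \cite{cgk}]\label{truemper}
Assign an element $\beta(\gamma)\in\Z/2\Z$ to each chordless cycle $\gamma$
of a graph. There is a set $S$ of edges with
$|S\cap\gamma|\equiv\beta(\gamma)$ for all $\gamma$ if and only if each
induced Truemper configuration has such a set.
\end{thm}

Consider an induced Truemper configuration in $G$, and orient its faces by an
orientation of the sphere. Give a face the sign $+1$ if its boundary then has
the positive direction, and the sign $-1$ otherwise.

\begin{lem}\label{config}
No wheel with four or more spokes is an induced subgraph of $G$. In every
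induced Truemper configuration the signs of the faces add up to zero.
\end{lem}

\begin{proof}
Each edge lies on two faces. Multiplying the equations of
Lemma~\ref{local}(a) over all faces, we see that the number of faces is even.
This excludes thetas, prisms and wheels with an even number of spokes.

In a wheel with at least four spokes, two faces sharing a spoke form an
induced subgraph as in (C3). So they have opposite signs. The signs thus
alternate around the centre, and the number of spokes is even. This has just
been excluded.

The remaining configurations are subdivisions of $K_4$. Any three of their
four faces meet in a vertex $v$ of degree three. If these three faces had the
same sign, Lemma~\ref{local}(b) would give $c(v,x)<c(v,y)<c(v,z)<c(v,x)$ for
a suitable naming of the neighbours of $v$. So each sign occurs twice.
\end{proof}

A \emph{cochain} is a function $\omega$ on the ordered pairs of adjacent
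vertices, with $\omega(j,i)=-\omega(i,j)$. A cycle with a chord is the sum of
two shorter cycles, so the chordless cycles generate $H_1(G,\Z)$.

\begin{lem}\label{cochain}
There is an integral cochain $\omega$ with $\omega(\gamma)=1$ for every
positive cycle $\gamma$.
\end{lem}

\begin{proof}
Let $L$ be the free abelian group on the positive cycles, and let $R$ be the
kernel of the surjection $L\to H_1(G,\Z)$. Then $R$ is a direct summand of
$L$. For each induced Truemper configuration, the signed sum of its faces
lies in $R$. Modulo $2$ it is the only relation among these faces. Let
$R_0\subseteq R$ be generated by these signed sums.

Theorem~\ref{truemper} says that a homomorphism $L\to\Z/2\Z$ which vanishes
on $R_0$ vanishes on $R$. Hence $R=R_0+2R$, and $R/R_0$ is finite. By
Lemma~\ref{config}, the homomorphism $L\to\Z$ sending each positive cycle to
$1$ vanishes on $R_0$. It therefore vanishes on $R$, and it defines a class
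in $H^1(G,\Z)$.
\end{proof}

\begin{prop}\label{order}
The quiver $Q$ has an admissible order.
\end{prop}

\begin{proof}
We may assume that $G$ is connected. Put
$\varepsilon(i,j)=(c(i,j)+\omega(i,j))/m$, with $\omega$ as in
Lemma~\ref{cochain}, and extend $\varepsilon$ additively to walks. Then
$\varepsilon(i,j)+\varepsilon(j,i)=1$. A positive cycle of length $k$ has
value $1$, and its reverse has value $k-1$. If a chord splits $\gamma$ into
$\gamma_1$ and $\gamma_2$, then
$\varepsilon(\gamma)=\varepsilon(\gamma_1)+\varepsilon(\gamma_2)-1$. By
induction, the value of every cycle is a positive integer. The same follows
for every closed walk of positive length.

Fix a vertex $o$, and let $d(i)$ be the least value of a walk from $o$ to
$i$. Put $\varepsilon'(i,j)=\varepsilon(i,j)+d(i)-d(j)$. This number is
non-negative. It is an integer, because the values of two walks with the same
ends differ by an integer. So one of $\varepsilon'(i,j)$ and
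$\varepsilon'(j,i)$ is $0$ and the other is $1$.

Orient each edge in the direction of value $0$. There is no oriented cycle,
since $\varepsilon'(\gamma)=\varepsilon(\gamma)\geq1$ for all cycles. For a
total order extending this orientation we have
$\des(\gamma)=\varepsilon(\gamma)$, so the order is admissible.
\end{proof}

\section{Realisation}

Fix an admissible order. Let $E$ be the upper unitriangular matrix with
$E+E^{\mathsf T}=A$. We will show that $E$ is the Euler matrix of a
descending sequence. The key step is a combinatorial counterpart of Happel's
formula for the trace of a Coxeter matrix \cite{ha2}.

Put $f(G)=\tr(E^{-1}E^{\mathsf T})=\sum_{i,j}(E^{-1})_{ij}E_{ij}$. The entry
$(E^{-1})_{ij}$ is the sum, over the increasing paths from $i$ to $j$, of the
product of the entries of $-A$ along the path. Let $v$ be the last vertex and
write $E=\left(\begin{smallmatrix}E'&u\\0&1\end{smallmatrix}\right)$. Block
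inversion gives
\begin{equation}\label{step}
f(G)=f(G-v)+1-u^{\mathsf T}(E')^{-1}u .
\end{equation}

\begin{prop}\label{trace}
For every admissible order, $f(G)$ is the number of connected components of
$G$.
\end{prop}

\begin{proof}
We use induction on the number $n$ of vertices. As $f$ is additive over
components, we may assume that $G$ is connected. In the sum defining $f$,
each vertex contributes $1$ and each edge contributes $-1$. The other
contributions come from increasing paths of length at least two with adjacent
ends. If $G$ is a path there are none. If $G$ is a cycle there is exactly
one, and it contributes $1$ by Lemma~\ref{local}(a). In both cases $f(G)=1$.

So let $v$ be a vertex of degree at least three. The matrix
$-E^{-1}E^{\mathsf T}$ is the product $s_1\cdots s_n$ of the reflections
$s_i(x)=x-(Ax)_ie_i$. Hence a cyclic rotation of the order does not change
$f$. It also keeps the order admissible. We may thus assume that $v$ is last.

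Let $N$ be the set of neighbours of $v$, and let $W$ be the set of the other
vertices of $G-v$. Call two distinct vertices $x,y\in N$ \emph{linked} if
they are joined by a path whose interior, possibly empty, lies in $W$. This
defines a graph $\Gamma$ on $N$. Its components correspond to those of $G-v$.

\smallskip
\emph{Step 1: a formula for $u^{\mathsf T}(E')^{-1}u$.}
For $x<y$ in $N$, consider the increasing paths from $x$ to $y$ with interior
in $W$. Let $t(x,y)$ be $u_xu_y$ times the sum, over these paths, of the
product of the entries of $-A$ along the path. The induced subgraph $G'$ on
$W\cup\{x,y,v\}$ is smaller than $G$. For it, \eqref{step} reads
$f(G')-f(G'-v)=-1-t(x,y)$. By induction, the left side is $0$ if $x$ and $y$
are linked, and $-1$ if not. So $t(x,y)=-1$ for linked pairs and $t(x,y)=0$
for the others.

Cut the increasing paths of $G-v$ at their vertices in $N$. Since $u_x^2=1$
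for $x\in N$, we get
\begin{equation}\label{chains}
u^{\mathsf T}(E')^{-1}u=\sum(-1)^r,
\end{equation}
where the sum is over all sequences $x_0<\dots<x_r$ in $N$, with $r\geq0$, in
which consecutive terms are linked.

\smallskip
\emph{Step 2: if $x<y<z$ and $y$ is linked to $x$ and to $z$, then $x$ and
$z$ are linked.}
Choose shortest linking paths $\pi$ from $x$ to $y$ and $\pi'$ from $y$ to
$z$. Each forms a chordless cycle with $v$. Suppose that $x$ and $z$ are not
linked. Then $\pi-y$ and $\pi'-y$ are disjoint and no edge joins them. So the
two cycles form an induced subgraph as in (C3), glued along $yv$.

The only descent of a positive cycle through $v$ is the step leaving $v$. The
positive directions are therefore $v\to x\to\dots\to y\to v$ and
$v\to y\to\dots\to z\to v$. They disagree on $yv$, contrary to (C3).

\smallskip
\emph{Step 3: $\Gamma$ has no chordless cycle of length $k\geq4$.}
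Suppose that $x_1,\dots,x_k$ is one, and choose a shortest linking path
$\pi_i$ from $x_i$ to $x_{i+1}$, with indices modulo $k$. The interior of
$\pi_i$, if non-empty, lies in one component of the subgraph induced on $W$.
The neighbours in $N$ of such a component are pairwise linked. So among
$x_1,\dots,x_k$ this component is adjacent only to $x_i$ and $x_{i+1}$, and
different paths use different components. Moreover, two of the $x_i$ which
are adjacent in $G$ are consecutive, and the chosen path between them is that
edge. Hence the $\pi_i$ form a chordless cycle in $G$. Together with $v$ it
is an induced wheel with $k$ spokes, contrary to Lemma~\ref{config}.

\smallskip
By Step 2, the right side of \eqref{chains} is the sum of $(-1)^{|S|-1}$ over
the non-empty cliques $S$ of $\Gamma$. By Step 3, $\Gamma$ is chordal. For a
chordal graph this sum is the number of components. Indeed, a non-empty
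chordal graph has a vertex whose neighbours form a clique \cite{di}. Removing
it lowers both numbers by one if it is isolated, and changes neither
otherwise. So \eqref{chains} is the number of components of $G-v$, which is
$f(G-v)$ by induction. Now \eqref{step} gives $f(G)=1$.
\end{proof}

\begin{prop}\label{realise}
Assume that $G$ is connected. Then there are a Dynkin quiver and a complete
descending sequence $(Y_1,\dots,Y_n)$ in its derived category with
$\chi(Y_j,Y_i)=E_{ij}$ for all $i,j$.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Let $v$ be the last
vertex and $C$ a component of $G-v$. Write $E_C$ and $u_C$ for the
restrictions of $E$ and $u$ to $C$. By induction, $E_C$ is realised by a
complete descending sequence $(Y_i)_{i\in C}$ in $D^b(\md K\Delta_C)$, for a
Dynkin quiver $\Delta_C$.

Let $\mu$ be the element of the Grothendieck group whose coordinate vector in
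the basis given by the $Y_i$ is $E_C^{-1}u_C$. Then $\chi(\mu,Y_i)=u_i$ for
$i\in C$. Apply \eqref{step} and Proposition~\ref{trace} to the connected
graphs $C$ and $C\cup\{v\}$. We obtain
\[
\chi(\mu,\mu)=u_C^{\mathsf T}E_C^{-1}u_C=1 .
\]
So $\mu$ is the class of an indecomposable object. After applying a power of
$\tau$ to the whole sequence, we may assume that this object is the
projective module at some vertex $x_C$ of $\Delta_C$. Then $u_i$ is the
$x_C$-coordinate of the dimension vector of $Y_i$.

Form a quiver $\Delta$ from the disjoint union of the $\Delta_C$ by adding a
vertex $v$ and one arrow between $v$ and each $x_C$. Orient these arrows so
that the simple modules satisfy $\Ext^1(S_v,S_{x_C})=K$. Then $\Delta$ is a
tree. The categories $D^b(\md K\Delta_C)$ are mutually orthogonal full
subcategories of $D^b(\md K\Delta)$. Put $Y_v=S_v[1]$. For $i\in C$ we have
$[Y_i,Y_v]=0$, and $\chi(Y_v,Y_i)$ is the $x_C$-coordinate of the dimension
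vector of $Y_i$, which is $u_i$.

Thus $(Y_1,\dots,Y_n)$ is descending with Euler matrix $E$. As $\det E=1$,
its classes form a basis of the Grothendieck group. The symmetrised Euler
form has matrix $A$ in this basis, so it is positive definite. Hence $\Delta$
is Dynkin.
\end{proof}

\begin{cor}\label{sufficient}
A connected $m$-coloured quiver satisfying \textup{(C1)--(C3)} is the
coloured quiver of an $m$-cluster tilting object of Dynkin type.
\end{cor}

\begin{proof}
Choose an admissible order, and a sequence $(Y_i)$ as in
Proposition~\ref{realise}. Its graph is $G$, by Lemma~\ref{pair}. Its weights
satisfy $w(\gamma)=-1$ for each positive cycle $\gamma$, by
Proposition~\ref{cycles}. Let $w'$ be the cochain with $w'(i,j)=c(i,j)$ for
$i<j$. Then also $w'(\gamma)=c(\gamma)-m\des(\gamma)=-1$.

So $w'-w$ vanishes on $H_1(G,\Z)$, and there are integers $t_i$ with
$w'(i,j)-w(i,j)=t_j-t_i$. Replace each $Y_i$ by $Y_i[t_i]$. For each edge
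$i<j$, the space $[Y_j,Y_i]$ now lies in degree
$c(i,j)+1\in\{1,\dots,m+1\}$. Apply Proposition~\ref{dict} to the exceptional
sequence whose dual is $(Y_i)$.
\end{proof}

\section{Relations}

Let $T$ be $m$-cluster tilting in $\C$, and put $Q=Q_T$ and
$\Lambda=\End_\C(T)$. Choose an $m$-helix as in Lemma~\ref{lift}, and let
$\T$ be its additive closure. Then $\Lambda$ is the sum of the spaces
$\Hom_\D(T_i,T_j)$ with $1\leq i\leq n$ and $i\leq j<i+n$. By
Lemma~\ref{pair},
\begin{equation}\label{schur}
\dim\Hom_\C(T_i,T_j)\leq1\qquad\text{for all }i,j .
\end{equation}

We read the vertices of $Q$ modulo $n$, and we apply
Proposition~\ref{dict}(b) and (c) to all windows. The quiver $\widetilde Q$
of $\T$ has vertex set $\Z$. It has an arrow $i\to j$ exactly when $0<j-i<n$
and $c(i,j)=0$. Represent the arrows by irreducible maps, compatibly with
$F$.

The minimal relations of $\T$ ending in $j$ are counted by the projective
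cover of the second syzygy of the simple functor at $j$. By
Proposition~\ref{dict}(c), the ideal of relations is therefore generated by
elements $r_{ij}$, one for each pair with $0<j-i<n$ and $c(i,j)=1$. Here
$r_{ij}$ is a linear combination, possibly zero, of paths from $i$ to $j$. We
choose these elements compatibly with $F$ too. Then $\Lambda$ is the quotient
of $KQ^0$ by the ideal generated by the images of the $r_{ij}$. Fix such a
pair $(i,j)$.

\begin{lem}\label{paths}
The paths from $i$ to $j$ in $\widetilde Q$ are exactly the lifts of the
detours for $(i,j)$. There are at most two of them.
\end{lem}

\begin{proof}
Work in the window starting at $T_i$. A detour followed by the step $j\to i$
has colour sum $m-1$, so it is a positive cycle. By
Corollary~\ref{necessary}, its only descent is $j\to i$. The detour is thus
increasing, and it lifts to a path from $i$ to $j$.

Conversely, a path from $i$ to $j$ in $\widetilde Q$, followed by the step
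$j\to i$, is a cycle $\gamma$ with one descent and with $w(\gamma)=-1$. A
chord splits a cycle with one descent into two cycles with one descent each,
and the weights add. By Proposition~\ref{cycles}(a) and induction, such a
cycle has weight at most $-2$ if it has a chord. So $\gamma$ is chordless.

It follows that no path from $i$ to $j$ passes through both ends of another
$r_{kl}$. Hence $\Hom_\D(T_i,T_j)$ is the span of these paths modulo
$r_{ij}$. Its dimension is at most one, so there are at most two paths.
\end{proof}

\begin{lem}\label{coeff}
Every path from $i$ to $j$ in $\widetilde Q$ has non-zero coefficient in
$r_{ij}$.
\end{lem}

\begin{proof}
Let $\rho\colon i=i_0\to i_1\to\dots\to i_s=j$ be such a path. Note that
$s\geq2$. Take the window starting at $T_i$, its dual sequence $(Y_l)$, and
the heart with simple objects $Y_l$. The endomorphism algebra of the window
is given by the part of $\widetilde Q$ and the relations $r_{kl}$ inside the
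window. By Lemma~\ref{paths}, the only $r_{kl}$ with both ends on $\rho$ is
$r_{ij}$.

Suppose that $\rho$ has coefficient zero. Put $K$ at the vertices of $\rho$,
identity maps on its arrows, and zero elsewhere. This satisfies all the
relations. It defines a uniserial object $U$ of the heart, with composition
factors $Y_{i_s},\dots,Y_{i_0}$ from top to socle. The quotient $U'=U/Y_i$ is
indecomposable, and $[U',Y_i]^1\neq0$.

On the other hand $[Y_i,U']=0$, so $\dim[U',Y_i]\leq1$ by Lemma~\ref{pair}.
Among $i_1,\dots,i_s$, only $i_1$ and $j$ are adjacent to $i$. Hence
\[
\chi(U',Y_i)=\chi(Y_{i_1},Y_i)+\chi(Y_j,Y_i)=-1+1=0 .
\]
So $[U',Y_i]=0$, a contradiction.
\end{proof}

\section{Main results}

We can now prove the two theorems of the introduction.

\begin{thm}\label{mainone}
Let $m\geq1$, let $\Delta$ be a simply-laced Dynkin diagram with $n$
vertices, and let $Q$ be a connected $m$-coloured quiver with $n$ vertices.
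The following are equivalent.
\begin{itemize}
\item[(a)] $Q$ is the coloured quiver of an $m$-cluster tilting object of
type $\Delta$. That is, $Q$ lies in the coloured mutation class of $\Delta$.
\item[(b)] $Q$ satisfies \textup{(C1)--(C3)}, and its positive definite
companions have the same determinant as the Cartan matrix of $\Delta$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma~\ref{local}(a), two positive definite companions have the same
product of signs along every chordless cycle, and so along every cycle. They
therefore differ by sign changes of basis vectors, and they have the same
determinant.

Assume (a). Corollary~\ref{necessary} gives (C1)--(C3), with a companion
which is a Gram matrix of the root lattice of $\Delta$. This proves (b).

Assume (b). By Corollary~\ref{sufficient}, (a) holds for some Dynkin diagram
$\Delta'$. By the first part, $\Delta'$ has the same rank and determinant as
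$\Delta$. The determinant is $n+1$ for $A_n$, it is $4$ for $D_n$ with
$n\geq4$, and it is $9-n$ for $E_n$ with $6\le n\le 8$. So $\Delta'=\Delta$.
\end{proof}

\begin{thm}\label{maintwo}
Let $T$ be an $m$-cluster tilting object of Dynkin type and let $Q=Q_T$. Each
pair $(i,j)$ with $c(i,j)=1$ has at most two detours. We have
$\End_\C(T)\simeq KQ^0/I$, where $I$ is generated by $\rho$ for each pair
with a single detour $\rho$, and by $\rho-\rho'$ for each pair with two
detours $\rho,\rho'$.
\end{thm}

\begin{proof}
Lemmas~\ref{paths} and \ref{coeff} give the statement with relations
$\rho-\lambda\rho'$ in place of $\rho-\rho'$, for certain scalars
$\lambda\neq0$. They also show that in this case $\rho$ and $\rho'$ are
non-zero in $\Lambda=\End_\C(T)$.

We remove the scalars by the multiplicative basis theorem, as was done for
$m=1$ in \cite{bmr}. Since $\Ext^1_\C(T,T)=0$, every finitely generated
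$\Lambda$-module has the form $\Hom_\C(T,M)$, where $M$ is the cone of a map
in $\add T$. As $\C$ has finitely many indecomposables, $\Lambda$ is
representation-finite. By \cite{bgrs}, the spaces $\Hom_\C(T_i,T_j)$ have
bases such that each composition of basis elements is a basis element or
zero. By \eqref{schur} we can rescale the arrows to be basis elements. Two
proportional non-zero paths are then equal, so each $\lambda$ becomes $1$.
\end{proof}

\begin{cor}
The $m$-cluster-tilted algebras of Dynkin type are, up to isomorphism,
exactly the algebras $KQ^0/I$ of Theorem~\ref{maintwo}, where $Q$ runs
through the connected $m$-coloured quivers satisfying \textup{(C1)--(C3)}.
\end{cor}

We close with two examples for $m=2$. Here an edge of colour $1$ has that
colour in both directions.

\begin{ex}\label{diamond}
Take the cycle $1\to2\to3\to4\to1$ of arrows of colour $0$, and add the edge
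$13$ with colour $1$. Both triangles have colour sum $1$, so (C2) holds. The
Gram matrix of
\[
e_1-e_2,\quad e_1-e_4,\quad e_1-e_3,\quad e_1+e_4
\]
is a positive definite companion. But the positive cycles $1\to2\to3\to1$ and
$1\to3\to4\to1$ disagree on the edge $13$. So (C3) fails, and the quiver is
not of Dynkin type. If we also add the edge $24$ with colour $1$, we obtain a
quiver of type $A_4$.
\end{ex}

\begin{ex}
Take the cycle $1\to2\to\dots\to6\to1$ of arrows of colour $0$, and add the
edges $15$ and $36$ with colour $1$. The chordless cycles are
$(1,2,3,4,5)$, $(5,6,1)$, $(3,4,5,6)$ and $(6,1,2,3)$, and each has colour
sum $1$. Condition (C3) concerns only the triangle together with one of the
two quadrilaterals, and it holds. The Gram matrix of
\[
e_1-e_2,\quad e_2-e_3,\quad e_3-e_4,\quad e_4-e_5,\quad e_5+e_1,\quad
\tfrac12(1,-1,-1,1,1,\sqrt3)
\]
is a positive definite companion of determinant $3$. So the quiver is of type
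$E_6$. By Theorem~\ref{maintwo}, the corresponding $2$-cluster-tilted algebra
is the oriented $6$-cycle with the zero relations
\[
1\to2\to3\to4\to5,\qquad 5\to6\to1,\qquad 3\to4\to5\to6,\qquad
6\to1\to2\to3 .
\]
\end{ex}

\end{document}
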